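\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hb}{\overline{H}}

\title[A Nonlocal KPP Equation in a Stationary Ergodic Medium]{Asymptotic Behavior of a Nonlocal KPP Equation in a Stationary Ergodic Medium: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Zhang's theorem that the front of a nonlocal KPP equation in a stationary ergodic medium is governed, on large scales, by a Hamilton-Jacobi variational inequality. The subadditive ergodic theorem is applied once, to the linearized equation. No cell problem, corrector, metric problem or Harnack inequality is needed. The proof also removes two of Zhang's hypotheses: the bound on the oscillation of the growth rate and the symmetry of the kernel.
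\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the behavior, over large distances and long times, of solutions of
\begin{equation} \label{eq:original}
u_t(x,t) - \int J(y)[u(x-y,t) - u(x,t)]\,dy - f(x,u) = 0.
\end{equation}
The kernel $J$ is continuous with compact support, and $f$ is a KPP nonlinearity whose growth rate $c(x) = f_u(x,0)$ is a stationary ergodic random field. The model case is $f = c(x)u(1-u)$. Measuring space and time in units of $\ep^{-1}$ leads to the problem
\begin{equation} \label{eq:scaled}
\left\{ \begin{array}{l}
\displaystyle \ep u^\ep_t - \int J(y)[u^\ep(x-\ep y,t) - u^\ep(x,t)]\,dy - f\Big(\frac{x}{\ep}, u^\ep\Big) = 0 \quad \text{in } \R^n \times (0,\infty), \\[2mm]
u^\ep(\cdot,0) = u_0.
\end{array} \right.
\end{equation}
Let $G_0$ be the support of $u_0$. The main theorem of Y.~Zhang \cite[Theorem 3.1]{zhang} asserts that, almost surely, $u^\ep \to 0$ in $\{\phi<0\}$ and $u^\ep \to 1$ in $\mathrm{int}\{\phi = 0\}$, where $\phi$ solves
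\begin{equation} \label{eq:effective}
\left\{ \begin{array}{ll}
\max(\phi_t + \Hb(D\phi), \phi) = 0 & \text{in } \R^n \times (0,\infty), \\
\phi = 0 & \text{on } G_0 \times \{0\}, \\
\phi = -\infty & \text{on } (\R^n \setminus G_0) \times \{0\},
\end{array} \right.
\end{equation}
for an effective Hamiltonian $\Hb$. It assumes that $J$ is symmetric and that $\sup c - \inf c < \int J$. We reprove this result, as Theorem \ref{thm:main}, without either assumption. For the convergence to $1$, the positivity of $f(x,u)$ for $0<u<1$ has to be understood as uniform in $x$. This is not written in \cite{zhang}, but Remark \ref{rem:hyp} shows that the statement is false otherwise.

For local diffusions, the idea of locating a KPP front by the exponential growth rate of the linearized equation goes back to G\"artner and Freidlin \cite{gf, freidlin}. Evans and Souganidis \cite{es} recast it in terms of viscosity solutions of \eqref{eq:effective}. That approach was carried to periodic media by Majda and Souganidis \cite{ms}, and to random media by Lions and Souganidis \cite{ls}. Large deviations were used to find spreading speeds in multidimensional random media by Lee and Torcaso \cite{lt} and by Nolen and Xin \cite{nx}. For \eqref{eq:original}, see \cite{cdm} for pulsating fronts in periodic media and \cite{liangzhou} for spreading speeds on the line. Jing and Q.~Zhang \cite{jz} recently homogenized a different nonlocal problem, a Bellman equation with a stable-like operator.

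The proof in \cite{zhang} adapts the program of Armstrong and Souganidis \cite{as}. It establishes oscillation bounds for a discounted cell problem, which is where the restriction on $c$ enters, and builds supercorrectors as weak limits. It then solves and homogenizes a nonlocal metric problem, returns to the cell problem, and concludes with perturbed test functions. The closest later work is that of Zlato\v{s} \cite{zlatos2}, who homogenizes KPP equations by combining nonlinear passage times, as in \cite{lz}, with a hair-trigger estimate and his virtual linearity theorem \cite{zlatos1}. His nonlocal result \cite[Theorem 1.5]{zlatos2} takes the parabolic Harnack inequality as a hypothesis, and that inequality fails for \eqref{eq:original}. Indeed, the solution with initial value $\one_{B(0,\rho)}$ is at least $\exp(-t\int J)$ on $B(0,\rho)$, yet at every $x \neq 0$ it tends to zero as $\rho \to 0$.

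We work instead with the semigroup of the linearized equation. This semigroup is a power series of positive operators, and the three estimates we need can be read off term by term. One of them says that translating the medium by $h$ changes solutions by a factor of at most $e^{K|h|t}$. On the exponential scale, this replaces both the Harnack inequality and the oscillation bounds. The subadditive ergodic theorem then gives the linear growth rate, and two comparisons give an explicit formula for $\lim \ep \log u^\ep$.

The other devices we use are known. Ball-to-ball growth factors were used for diffusions by Sznitman \cite{sznitman} and, in essentially our form, in \cite{nx}; see \cite{ls, jst} for related uses of subadditivity in space-time. The use of Egorov's theorem to move the base point is usually attributed to Varadhan; see \cite{krv, as}. Splitting the initial value into unit pieces, and damping a small solution to obtain a subsolution, both appear in the proof of \cite[Theorem 2.1]{zlatos1}. The last step, from $\ep \log u^\ep \to 0$ to $u^\ep \to 1$, is the argument of \cite{es}.

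Section \ref{sec:prelim} lists the hypotheses and the two ergodic theorems that we quote. Section \ref{sec:main} states the result and explains the formula for $\phi$. The linear estimates are in Section \ref{sec:linear}, and $\Hb$ is constructed in Section \ref{sec:ham}. Section \ref{sec:vi} solves \eqref{eq:effective}, and Section \ref{sec:proof} treats the nonlinear equation.

\section{Preliminaries and Assumptions}
\label{sec:prelim}

We write $B(x,r)$ for the closed ball. The nonlinearity $f \in C^2(\R^n \times [0,1])$ satisfies
\begin{gather}
\sup_{\R^n \times [0,1]} \big\{ |D_{x,u} f| + |D^2_{x,u} f| \big\} < \infty, \label{as:reg} \\
f(x,0) = f(x,1) = 0, \quad 0 < f(x,u) \leq c(x)u \ \text{ for } 0<u<1, \quad c(x) := f_u(x,0) \geq \kappa > 0. \label{as:kpp}
\end{gather}
The kernel and the initial value satisfy, for some $\bar r, r_1 > 0$,
\begin{gather}
J \in C(\R^n), \quad J \geq 0, \quad \mathrm{supp}\, J \subset B(0,\bar r), \quad J > 0 \text{ on } B(0,r_1), \label{as:J} \\
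u_0 \in C(\R^n), \quad 0 \leq u_0 \leq 1, \quad G_0 := \overline{\{u_0 > 0\}} \text{ is compact and nonempty}. \label{as:u0}
\end{gather}
We set $\bar J := \int J$.

The function $f$ also depends on a point $\omega$ of a probability space $(\Omega, \mathcal F, \Prob)$, which we usually suppress. This space carries a jointly measurable, measure-preserving action $(\tau_z)_{z \in \R^n}$ of $\R^n$. The action is ergodic, meaning that events invariant under all $\tau_z$ have probability $0$ or $1$. Only $c$ is required to be measurable in $\omega$ and stationary:
\begin{equation} \label{as:stat}
c(x, \tau_z \omega) = c(x+z, \omega).
\end{equation}
For the convergence to $1$, and nowhere else, we need the positivity in \eqref{as:kpp} to be uniform:
\begin{equation} \label{as:pos}
\inf_{x \in \R^n} f(x,u) > 0 \quad \text{for each } u \in (0,1).
\end{equation}

By \eqref{as:reg}, the supremum and the Lipschitz constant of $c$ are finite. They are invariant under the action, hence almost surely constant. After discarding an invariant null set, we may bound both by a deterministic $K$. Also by \eqref{as:reg}, for each $\eta > 0$ there is $\theta \in (0,1)$ such that
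\begin{equation} \label{eq:linearization}
f(x,u) \geq (c(x) - \eta)u \quad \text{for } x \in \R^n,\ 0 \leq u \leq \theta.
\end{equation}

Extend $f$ by zero for $u \notin [0,1]$. Then \eqref{eq:original} is an ordinary differential equation in $C_b(\R^n)$ with a Lipschitz right-hand side, so it is well-posed. The comparison principle holds for bounded Borel functions that are $C^1$ in $t$: if $w_1$ is a subsolution and $w_2$ a supersolution, apply Gronwall's inequality to $\sup_x (w_1 - w_2)^+$. The same is true with $c(x)u$ or $0$ in place of $f$. In particular, $0 \leq u^\ep \leq 1$.

\begin{remark} \label{rem:hyp}
Conditions \eqref{as:reg}--\eqref{as:stat} are among the hypotheses of \cite{zhang}. The display corresponding to \eqref{as:reg} there shows only $x$-derivatives, but it is used to conclude that $f_u(\cdot,0)$ is bounded and Lipschitz, and the companion paper \cite[(2.1)]{zhangap} states it with $D_{x,u}$.

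Condition \eqref{as:pos} is part of the definition of a KPP reaction in \cite{zlatos1, zlatos2}. It is not listed in \cite{zhang}, but it cannot be dropped. Let $n=1$, let $J$ be even, and take
\[
f(x,u) = u(1-u)\Big( h(u) + \frac{1-h(u)}{1+x^2} \Big),
\]
where $h$ is smooth and nonincreasing, $h = 1$ for $u \leq \frac14$, and $h = 0$ for $u \geq \frac12$. Then $c \equiv 1$ and all the listed hypotheses of \cite{zhang} hold. Let $u_0 < \frac12$ and $u_0(2) > 0$. The function $u^\ep$ lies above the solution of \eqref{eq:scaled} with $f = 0$, which tends to $u_0$ by the law of large numbers. So if the conclusion of \cite{zhang} held for some $\Hb$, then $\phi$ would vanish on the open set $\{u_0 > 0\} \times (0,\infty)$, and $u^\ep(2,t)$ would tend to $1$. However,
\[
u^\ep(x,t) < w(x,t) := \tfrac12 + (x-2)^2 + (\sigma + 2)\ep t, \qquad \sigma := \textstyle\int J(y)y^2\,dy.
\]
Indeed, at a first contact point we would have $x \geq 1$ and $u^\ep \geq \frac12$. Then $f(x/\ep, u^\ep) \leq \ep^2$, so $u^\ep_t \leq (\sigma+1)\ep < w_t$, which is impossible.
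\end{remark}

We quote two ergodic theorems. The first is a special case of \cite[Theorem 7.2]{jko}, and the second is Kingman's theorem \cite{kingman}.

\begin{proposition} \label{prop:ergodic}
Let $E \in \mathcal F$. For almost every $\omega$, and for every ball $V \subset \R^n$,
\[
\lim_{\ep \to 0} \int_V \one_E(\tau_{z/\ep}\, \omega)\,dz = |V|\, \Prob[E].
\]
\end{proposition}

\begin{proposition} \label{prop:kingman}
Let $S: \Omega \to \Omega$ preserve $\Prob$. Suppose that the random variables $X_k$ satisfy $|X_k| \leq Ck$ and $X_{k+m} \geq X_k + X_m \circ S^k$ for all integers $k, m \geq 1$. Then $X_k/k$ converges almost surely.
\end{proposition}

\section{Main Theorem, Heuristic Derivation}
\label{sec:main}

A \emph{solution} of \eqref{eq:effective} is a continuous function $\phi \leq 0$ on $\R^n \times (0,\infty)$ with the following properties. It is a viscosity subsolution of $\phi_t + \Hb(D\phi) = 0$ everywhere, and a viscosity supersolution in $\{\phi < 0\}$. As $(x,t) \to (y,0)$, it tends to $0$ if $y \in \mathrm{int}\, G_0$ and to $-\infty$ if $y \notin G_0$.

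\begin{theorem} \label{thm:main}
Assume \eqref{as:reg}--\eqref{as:stat}. There is a deterministic, concave and continuous function $\Hb : \R^n \to \R$ such that \eqref{eq:effective} has a unique solution $\phi$, and almost surely the following limits hold locally uniformly as $\ep \to 0$:
\begin{enumerate}
\item[(i)] $\ep \log u^\ep \to \phi$ in $\R^n \times (0,\infty)$;
\item[(ii)] $u^\ep \to 0$ in $\{\phi < 0\}$;
\item[(iii)] $u^\ep \to 1$ in $\mathrm{int}\{\phi = 0\}$, provided that \eqref{as:pos} holds.
\end{enumerate}
\end{theorem}

Part (i) is the homogenization statement of \cite[Section 7.2]{zhang}, so $\phi$ is the same function as there.

Here is the reason to expect an explicit formula. Start the linearized equation from a unit bump. An observer moving with velocity $v$ should see the solution behave like $e^{t\ell(v)}$, for a deterministic rate $\ell(v)$. The initial value $u_0(\ep\,\cdot)$ consists of only polynomially many bumps, so on the exponential scale only the best one matters. The linear solution at $(x/\ep, t/\ep)$ should therefore be about $e^{W(x,t)/\ep}$, where
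\begin{equation} \label{eq:W}
W(x,t) := \max_{y \in G_0}\, t\,\ell\Big(\frac{x-y}{t}\Big).
\end{equation}
This is the Hopf-Lax formula for the Hamiltonian
\begin{equation} \label{eq:H}
\Hb(p) := \inf_{v \in \R^n} \big( p \cdot v - \ell(v) \big).
\end{equation}
The rate is constant along a straight line. Along such a line the solution either decays throughout, so that the nonlinearity is not felt, or grows until it saturates. We thus expect
\begin{equation} \label{eq:phi}
\phi = \min(W, 0).
\end{equation}
In the proof we construct $\ell$ and then take \eqref{eq:W}--\eqref{eq:phi} as definitions.

\section{Estimates for the Linearized Problem}
\label{sec:linear}

The solution of $w_t = J * w - \bar J w + cw$ with bounded Borel initial value $g$ is
\begin{equation} \label{eq:series}
P_t g := e^{-\bar J t} \sum_{k \geq 0} \frac{t^k}{k!} A^k g, \qquad Ag := J * g + cg.
\end{equation}
Since $J, c \geq 0$, the operator $A$ preserves order. Hence so does the semigroup $P_t$, and the series makes sense for every Borel $g \geq 0$. Put
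\[
e_p(x) := e^{p \cdot x}, \qquad \Lambda(p) := K + \int J(y)(e^{-p \cdot y} - 1)\,dy.
\]
All constants in this section are independent of $\omega$ and of the points $x, y$.

\begin{lemma} \label{lem:P}
The semigroup has the following properties.
\begin{enumerate}
\item[(i)] $P_t e_p \leq e^{t\Lambda(p)} e_p$ for all $p \in \R^n$. In particular, $P_t 1 \leq e^{Kt}$.
\item[(ii)] For $r, R > 0$ there is $\gamma(r,R) \in (0,1)$ such that $P_t \one_{B(x,r)} \geq \gamma(r,R)\, \one_{B(x,R)}$ for $1 \leq t \leq 2$.
\item[(iii)] $P_t[g(\cdot - h)](y+h) \geq e^{-K|h|t} P_t g(y)$ for all $g \geq 0$ and $h \in \R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $Ae_p \leq (\bar J + \Lambda(p))e_p$.

For (ii), choose $k$ with $kr_1 > R + r$, so that the continuous function $J^{*k}$ is positive on $B(0,R+r)$. Keeping one term of \eqref{eq:series} gives $P_t \one_{B(x,r)} \geq e^{-2\bar J} (k!)^{-1} J^{*k} * \one_{B(x,r)}$.

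For (iii), write $P_t^c$ to show the dependence on $c$. The left-hand side equals $P_t^{c(\cdot+h)} g(y)$. The series is monotone in $c \geq 0$, and $c(\cdot+h) + K|h| \geq c$. Therefore
\[
e^{K|h|t} P_t^{c(\cdot+h)} g = P_t^{c(\cdot+h) + K|h|} g \geq P_t^c g. \qedhere
\]
\end{proof}

Let $\chi_x := \one_{B(x,1)}$. For $t \geq 1$ we define
\[
a(t,x,y) = a(t,x,y,\omega) := \log \inf_{B(y,1)} P_t \chi_x.
\]
In other words, $a(t,x,y)$ is the largest number such that $P_t \chi_x \geq e^{a(t,x,y)} \chi_y$. The function $P_t\chi_x$ is the sum of $e^{t(c - \bar J)}\chi_x$ and a continuous function, so it is upper semicontinuous. The infimum may thus be taken over a countable dense set, and $a$ is measurable in $\omega$. By \eqref{as:stat},
\begin{equation} \label{eq:astat}
a(t,x,y,\tau_z\omega) = a(t,x+z,y+z,\omega).
\end{equation}

\begin{lemma} \label{lem:a}
For $s, t \geq 1$, $p \in \R^n$, $R > 0$ and $0 < r \leq 1$,
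\begin{align}
a(t+s,x,z) &\geq a(t,x,y) + a(s,y,z), \label{eq:super} \\
a(t,x,y) &\leq t\Lambda(p) + p \cdot (y-x) + |p|, \label{eq:upper} \\
a(t,x,y) &\geq -C_R\, t \qquad \text{if } |y-x| \leq Rt, \label{eq:lower} \\
\log P_t \chi_x(y) &\leq a(t+2,x,y) + Krt + C'_r. \label{eq:point}
\end{align}
\end{lemma}

\begin{proof}
To get \eqref{eq:super}, apply $P_s$ to $P_t\chi_x \geq e^{a(t,x,y)}\chi_y$. To get \eqref{eq:upper}, apply Lemma \ref{lem:P}(i) to $\chi_x \leq e^{|p| - p \cdot x} e_p$.

For \eqref{eq:lower}, divide $[0,t]$ and the segment from $x$ to $y$ into $\lfloor t \rfloor$ equal steps. Each step has duration in $[1,2]$ and length at most $2R$. By Lemma \ref{lem:P}(ii), each contributes at least $\log \gamma(1, 2R+1)$ in \eqref{eq:super}.

For \eqref{eq:point}, note that $\chi_x(\cdot - h) \leq \one_{B(x,2)}$ when $|h| \leq r$. Lemma \ref{lem:P}(iii) therefore gives
\[
P_t \one_{B(x,2)} \geq e^{-Krt} P_t\chi_x(y)\, \one_{B(y,r)}.
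\]
With $\gamma = \gamma(r,2)$, two applications of Lemma \ref{lem:P}(ii) yield
\[
P_{t+2}\chi_x \geq \gamma\, P_1 P_t \one_{B(x,2)} \geq \gamma^2 e^{-Krt} P_t\chi_x(y)\, \chi_y. \qedhere
\]
\end{proof}

By \eqref{eq:super} and \eqref{eq:lower}, both endpoints can be moved if some extra time is allowed. For $s, t \geq 1$,
\begin{equation} \label{eq:move}
a(t+2s, x', y') \geq a(t,x,y) - 2C_R\, s \qquad \text{if } |x - x'|,\ |y - y'| \leq Rs.
\end{equation}

\section{The Growth Rate and the Effective Hamiltonian}
\label{sec:ham}

The next proposition is the only probabilistic step of the proof.

\begin{proposition} \label{prop:shape}
There are a deterministic concave function $\ell : \R^n \to \R$ and an event $\Omega_0$ of full probability such that, for $\omega \in \Omega_0$,
\begin{equation} \label{eq:shape}
\lim_{\ep \to 0} \ep\, a\Big(\frac t\ep, \frac x\ep, \frac y\ep, \omega\Big) = t\,\ell\Big(\frac{y-x}{t}\Big)
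\end{equation}
locally uniformly in $(t,x,y) \in (0,\infty) \times \R^n \times \R^n$. Moreover,
\begin{equation} \label{eq:ellbound}
\ell(v) \leq p \cdot v + \Lambda(p) \quad \text{for all } p, v \in \R^n.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Rays from the origin.} Fix $v \in \R^n$ and let $X_k^v := a(k,0,kv)$. By \eqref{eq:astat}--\eqref{eq:lower}, Proposition \ref{prop:kingman} applies with $S = \tau_v$, so $X_k^v/k$ converges almost surely. By \eqref{eq:astat}, and \eqref{eq:move} with $s = 1$,
\[
X^v_{k+2}(\tau_z\omega) = a(k+2,\, z,\, z + (k+2)v,\, \omega) \geq X^v_k(\omega) - C(z,v).
\]
Hence $\limsup_k X_k^v/k$ does not decrease under any $\tau_z$. Using $\tau_{-z}$ as well, we see that it is invariant. The limit is therefore almost surely a constant $\ell(v)$. By \eqref{eq:upper} and \eqref{eq:lower}, $\ell$ satisfies \eqref{eq:ellbound} and is locally bounded.

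Bounded convergence gives $\ell(v) = \lim_k \E[X_k^v]/k$, and \eqref{eq:astat} and \eqref{eq:super} give
\[
\E\big[X_{2k}^{(v+w)/2}\big] \geq \E[X_k^v] + \E[X_k^w].
\]
So $\ell$ is midpoint concave. Being locally bounded, it is concave and continuous.

\emph{Step 2: Good base points.} Enumerate $\Q^n = \{v_1, v_2, \dots\}$. By Egorov's theorem, $X_k^{v_j}/k \to \ell(v_j)$ uniformly outside an event of probability at most $2^{-j-1}$. So there is one event $E$, with $\Prob[E] \geq \frac12$, on which the convergence is uniform for each $v \in \Q^n$. Let $\Omega_0$ be the event of full probability that Proposition \ref{prop:ergodic} provides for this $E$.

Fix $\omega \in \Omega_0$ and $x \in \R^n$. For small $\ep$, any given ball around $x$ contains a point $z$ with $\tau_{z/\ep}\,\omega \in E$. Hence we can choose $z_\ep \to x$ with $\tau_{z_\ep/\ep}\,\omega \in E$. By \eqref{eq:astat}, for all $T > 0$ and $v \in \Q^n$,
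\begin{equation} \label{eq:good}
a_\ep(T,v) := \ep\, a\Big( \Big\lfloor \frac T\ep \Big\rfloor,\ \frac{z_\ep}{\ep},\ \frac{z_\ep}{\ep} + \Big\lfloor \frac T\ep \Big\rfloor v \Big) \longrightarrow T\ell(v).
\end{equation}

\emph{Step 3: Arbitrary endpoints.} Let $(t_\ep, x_\ep, y_\ep) \to (t,x,y)$ with $t > 0$. Given $0 < \delta < t/2$, choose $v^\pm \in \Q^n$ with $|x + (t \pm 2\delta)v^\pm - y| < \delta$. For small $\ep$ we may apply \eqref{eq:move} twice, with $R = 1$ and $s = (\delta + o(1))/\ep$, to obtain
\[
a_\ep(t - 2\delta, v^-) - 2C_1\delta - o(1) \ \leq\ \ep\, a\Big(\frac{t_\ep}{\ep}, \frac{x_\ep}{\ep}, \frac{y_\ep}{\ep}\Big) \ \leq\ a_\ep(t + 2\delta, v^+) + 2C_1\delta + o(1).
\]
Let $\ep \to 0$, using \eqref{eq:good}, and then let $\delta \to 0$. Since $v^\pm \to (y-x)/t$ and $\ell$ is continuous, both bounds tend to $t\ell((y-x)/t)$. As $(t_\ep, x_\ep, y_\ep)$ was arbitrary, \eqref{eq:shape} holds locally uniformly.
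\end{proof}

Now define $\Hb$ by \eqref{eq:H}. By \eqref{eq:ellbound}, we have $-\Lambda(p) \leq \Hb(p) \leq -\ell(0)$. As a finite-valued infimum of affine functions, $\Hb$ is concave and continuous. Taking $p$ opposite to $v$ in \eqref{eq:ellbound} also gives
\begin{equation} \label{eq:coercive}
\ell(v) \leq -R|v| + \max_{|p| = R} \Lambda(p) \quad \text{for every } R > 0.
\end{equation}

\section{The Variational Inequality}
\label{sec:vi}

This section uses only that $\ell$ is concave and satisfies \eqref{eq:coercive}. Results of this kind are classical \cite{es, cls}, and uniqueness is quoted from \cite{cls} in \cite{zhang}. We give a direct proof to keep the paper self-contained.

\begin{proposition} \label{prop:vi}
The function $\phi$ defined by \eqref{eq:W} and \eqref{eq:phi} is the unique solution of \eqref{eq:effective}.
\end{proposition}

\begin{proof}
Write $b(v) := \min(\ell(v), 0)$, so that $\phi(x,t) = \max_{y \in G_0} t\, b((x-y)/t)$.

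\emph{Step 1: $\phi$ is a solution.} It is continuous, and $t\,b(0) \leq \phi(x,t) \leq 0$ for all $x \in G_0$. By \eqref{eq:coercive}, $\phi(x,t) \leq -R\,\mathrm{dist}(x,G_0) + C(R)t$ for every $R$. This gives the initial conditions.

Let a $C^1$ function $\zeta$ touch $\phi$ from above at $(x,t)$. Take a maximizing $y$ and put $v = (x-y)/t$. For $0 < s < t$,
\[
\phi(x,t) - \phi(x - sv, t-s) \leq s\,b(v) \leq s\,\ell(v).
\]
Hence $\zeta_t + v \cdot D\zeta \leq \ell(v)$ at $(x,t)$, and so $\zeta_t + \Hb(D\zeta) \leq 0$.

Now let $\zeta$ touch $\phi$ from below at a point $(x,t)$ where $\phi < 0$. Near this point $\phi = W$. For every $v$, the concavity of $\ell$ gives $W(x,t) - W(x-sv, t-s) \geq s\,\ell(v)$. Hence $\zeta_t + v \cdot D\zeta \geq \ell(v)$ for every $v$, which means that $\zeta_t + \Hb(D\zeta) \geq 0$.

\emph{Step 2: Every solution $\psi$ satisfies $\psi \geq \phi$.} Fix $v \in \R^n$, $T > 0$ and a ball $B(y,\rho) \subset \mathrm{int}\, G_0$. On the tube $\{|x - y - tv| \leq \rho,\ 0 \leq t < T\}$, the function $\psi$ is bounded and continuous, and it vanishes at $t = 0$. Minimize $\psi - \zeta$ over the tube, where
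\[
\zeta(x,t) := t\,b(v) - \frac{\delta}{T-t} - \frac{|x - y - tv|^2}{\delta}.
\]
For small $\delta > 0$ the minimum is not on the lateral boundary. Suppose it is at an interior point. If $\psi < 0$ there, the supersolution property gives $\zeta_t + v \cdot D\zeta \geq \ell(v)$. If $\psi = 0$ there, then $\zeta$ has a local maximum, so $\zeta_t + v \cdot D\zeta = 0$. Both are impossible, because $\zeta_t + v \cdot D\zeta < b(v)$ everywhere.

The minimum is therefore attained at $t = 0$, where $\psi - \zeta > 0$. Letting $\delta \to 0$ gives $\psi(y + tv, t) \geq t\,b(v)$ for $t < T$. Since $\mathrm{int}\, G_0$ is dense in $G_0$, it follows that $\psi \geq \phi$.

\emph{Step 3: Every solution $\psi$ satisfies $\psi \leq \phi$.} At $t = 0$, set $\psi = 0$ on $G_0$ and $\psi = -\infty$ elsewhere. This extension is upper semicontinuous. The sup-convolutions $\ell_k(v) := \sup_w (\ell(w) - k|v-w|^2)$, $k \geq 1$, are concave and $C^1$, and they decrease to $\ell$ locally uniformly. By \eqref{eq:coercive}, $\ell_k(v) \leq C - |v|$. Fix $x_0 \in \R^n$ and $T > 0$, and let
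\[
\Phi(x,t) := -(T-t)\,\ell_k(v), \qquad v = \frac{x_0 - x}{T-t}.
\]
With $p = D\ell_k(v)$, we have $D\Phi = p$ and $\Phi_t = \ell_k(v) - p \cdot v$. Also $\Hb(p) \geq \inf_w (p \cdot w - \ell_k(w)) = p \cdot v - \ell_k(v)$. Thus $\Phi_t + \Hb(D\Phi) \geq 0$.

For $\delta > 0$, the function $\psi - \Phi - \delta/(T-t)$ tends to $-\infty$ as $|x| \to \infty$ or $t \to T$, so it has a maximum on $\R^n \times [0,T)$. The subsolution property rules out a maximum with $t > 0$. Hence
\[
\psi(x_0,t) + (T-t)\ell_k(0) - \frac{\delta}{T-t} \leq \max_{y \in G_0} T\ell_k\Big(\frac{x_0 - y}{T}\Big).
\]
Let $\delta \to 0$, then $t \to T$, then $k \to \infty$. We get $\psi \leq W$, and $\psi \leq 0$ holds by definition.
\end{proof}

\section{Proof of Homogenization and Theorem \ref{thm:main}}
\label{sec:proof}

Fix $\omega \in \Omega_0$. Let $\phi^\ep := \ep \log u^\ep$, and let $U^\ep(x,t) := u^\ep(\ep x, \ep t)$, which solves \eqref{eq:original} with initial value $u_0(\ep\,\cdot)$.

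\subsection{Convergence of $\phi^\ep$}

\begin{proposition} \label{prop:homog}
If $(x_\ep, t_\ep) \to (x,t)$ and $t > 0$, then $\phi^\ep(x_\ep, t_\ep) \to \phi(x,t)$.
\end{proposition}

\begin{proof}
\emph{Step 1: The upper bound.} Cover $\ep^{-1}G_0$ by at most $C\ep^{-n}$ unit balls with centers $y_i \in \ep^{-1}G_0$. Since $f \leq cu$, comparison gives $U^\ep(\cdot,s) \leq \sum_i P_s \chi_{y_i}$. By \eqref{eq:point}, for each fixed $r \in (0,1]$,
\[
\phi^\ep(x_\ep,t_\ep) \leq \sup_{y \in G_0} \ep\, a\Big(\frac{t_\ep + 2\ep}{\ep}, \frac y\ep, \frac{x_\ep}{\ep}\Big) + Krt_\ep + o(1).
\]
Apply Proposition \ref{prop:shape} and let $r \to 0$. This gives $\limsup \phi^\ep(x_\ep,t_\ep) \leq W(x,t)$. Since $\phi^\ep \leq 0$, the upper limit is at most $\phi(x,t)$.

\emph{Step 2: The lower bound.} We follow the linear equation over short time intervals, lowering the amplitude at the start of each so that it stays small. Let
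\[
m^\ep(z,s) := \log \inf_{B(z,1)} U^\ep(\cdot,s).
\]
Take $\eta$ and $\theta$ as in \eqref{eq:linearization}, let $T \geq 1$, and put $\beta := \min(e^{m^\ep(z,s)}, \theta e^{-KT})$. By Lemma \ref{lem:P}(i), the function $\beta e^{-\eta\sigma} P_\sigma \chi_z$ is at most $\theta$ for times $0 \leq \sigma \leq T$. By \eqref{eq:linearization}, it is therefore a subsolution of \eqref{eq:original} on this interval. It starts below $U^\ep(\cdot,s)$, so for every $z'$,
\begin{equation} \label{eq:step}
m^\ep(z', s+T) \geq \min\big( m^\ep(z,s),\ \log\theta - KT \big) + a(T,z,z') - \eta T.
\end{equation}

Now fix $y$ with $u_0(y) > 0$ and an integer $N \geq 1$. Put $v := (x-y)/t$, $h := t/N$, and
\[
m_j := \liminf_{\ep \to 0}\ \ep\, m^\ep\Big( \frac{y + \frac jN (x_\ep - y)}{\ep},\ \frac{j t_\ep}{N\ep} \Big), \qquad j = 0, \dots, N.
\]
Then $m_0 = 0$, because $u_0$ is continuous and positive at $y$. Use \eqref{eq:step} with $T = t_\ep/(N\ep)$, apply Proposition \ref{prop:shape}, and let $\eta \to 0$. The result is
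\[
m_{j+1} \geq \min(m_j, -Kh) + h\,\ell(v).
\]
By induction, $m_j \geq -Kh + jh \min(\ell(v), 0)$. Hence
\[
\liminf_{\ep \to 0} \phi^\ep(x_\ep,t_\ep) \geq m_N \geq \min\Big( t\,\ell\Big(\frac{x-y}{t}\Big),\, 0 \Big) - \frac{Kt}{N}.
\]
Let $N \to \infty$ and take the supremum over $y \in \{u_0 > 0\}$, which is dense in $G_0$. The right-hand side becomes $\phi(x,t)$.
\end{proof}

\subsection{Convergence of $u^\ep$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Hb$ was constructed in Section \ref{sec:ham}, and Proposition \ref{prop:vi} identifies $\phi$ as the unique solution of \eqref{eq:effective}. Proposition \ref{prop:homog} is (i). Part (ii) follows because $u^\ep = e^{\phi^\ep/\ep}$.

For (iii), fix $\lambda \in (0,1)$ and let
\[
\mu := \inf\{ f(x,u)/u : x \in \R^n,\ 0 < u \leq \lambda \}.
\]
Then $\mu > 0$. For small $u$ this follows from \eqref{eq:linearization} with $\eta = \kappa/2$. For the remaining $u$ it follows from \eqref{as:pos}, since $\inf_x f(x,\cdot)$ is continuous by \eqref{as:reg}. Choose $\delta > 0$ with $\delta(1 + \bar J \bar r) < \mu$.

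Use the distance $d((x,t),(x',t')) = |x-x'| + |t-t'|$. Let $Q \subset \mathrm{int}\{\phi = 0\}$ be compact, and choose $\rho > 0$ so that the closed $2\rho$-neighborhood $Q'$ of $Q$ lies in $\{\phi = 0\}$. By (i), for small $\ep$ we have $-\delta\rho < \phi^\ep \leq 0$ on $Q'$, and also $\ep \bar r < \rho$.

Given $q_0 \in Q$, let $q_1 = (x_1,t_1)$ minimize $\phi^\ep + \delta\, d(\cdot, q_0)$ over $Q'$. Then $\phi^\ep(q_1) + \delta\, d(q_1,q_0) \leq \phi^\ep(q_0)$. It follows that $u^\ep(q_1) \leq u^\ep(q_0)$ and $d(q_1,q_0) < \rho$. By the triangle inequality,
\[
\phi^\ep(q) \geq \phi^\ep(q_1) - \delta\, d(q,q_1) \quad \text{whenever } d(q,q_1) \leq \rho.
\]
In particular, $\phi^\ep_t(q_1) \leq \delta$, and $u^\ep(x_1 - \ep y, t_1) \geq e^{-\delta \bar r} u^\ep(q_1)$ for $|y| \leq \bar r$. Dividing \eqref{eq:scaled} by $u^\ep$ at $q_1$, we find
\[
\frac{f(x_1/\ep, u^\ep(q_1))}{u^\ep(q_1)} \leq \delta + \bar J(1 - e^{-\delta \bar r}) \leq \delta(1 + \bar J \bar r) < \mu.
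\]
By the definition of $\mu$, this forces $u^\ep(q_1) > \lambda$, and hence $u^\ep(q_0) > \lambda$. Thus $\lambda < u^\ep \leq 1$ on $Q$ for all small $\ep$. Since $\lambda < 1$ was arbitrary, (iii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} S.~N. Armstrong and P.~E. Souganidis, Stochastic homogenization of Hamilton-Jacobi and degenerate Bellman equations in unbounded environments, \emph{J. Math. Pures Appl.} 97 (2012), 460--504.

\bibitem{cdm} J.~Coville, J.~D\'avila, and S.~Mart\'inez, Pulsating fronts for nonlocal dispersion and KPP nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 179--223.

\bibitem{cls} M.~G. Crandall, P.-L. Lions, and P.~E. Souganidis, Maximal solutions and universal bounds for some partial differential equations of evolution, \emph{Arch. Rational Mech. Anal.} 105 (1989), 163--190.

\bibitem{es} L.~C. Evans and P.~E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

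\bibitem{freidlin} M.~I. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985), 639--675.

\bibitem{gf} J.~G\"artner and M.~I. Freidlin, On the propagation of concentration waves in periodic and random media, \emph{Soviet Math. Dokl.} 20 (1979), 1282--1286.

\bibitem{jko} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{jst} W.~Jing, P.~E. Souganidis, and H.~V. Tran, Stochastic homogenization of viscous superquadratic Hamilton-Jacobi equations in dynamic random environment, arXiv:1606.06409.

\bibitem{jz} W.~Jing and Q.~Zhang, Stochastic homogenization of non-local Hamilton-Jacobi-Bellman equations, arXiv:2608.06814.

\bibitem{kingman} J.~F.~C. Kingman, The ergodic theory of subadditive stochastic processes, \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

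\bibitem{krv} E.~Kosygina, F.~Rezakhanlou, and S.~R.~S. Varadhan, Stochastic homogenization of Hamilton-Jacobi-Bellman equations, \emph{Comm. Pure Appl. Math.} 59 (2006), 1489--1521.

\bibitem{lt} T.-Y. Lee and F.~Torcaso, Wave propagation in a lattice KPP equation in random media, \emph{Ann. Probab.} 26 (1998), 1179--1197.

\bibitem{liangzhou} X.~Liang and T.~Zhou, Spreading speeds of nonlocal KPP equations in heterogeneous media, arXiv:1807.06295.

\bibitem{lz} J.~Lin and A.~Zlato\v{s}, Stochastic homogenization for reaction-diffusion equations, arXiv:1712.09674.

\bibitem{ls} P.-L. Lions and P.~E. Souganidis, Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media, \emph{Comm. Partial Differential Equations} 30 (2005), 335--375.

\bibitem{ms} A.~J. Majda and P.~E. Souganidis, Large-scale front dynamics for turbulent reaction-diffusion equations with separated velocity scales, \emph{Nonlinearity} 7 (1994), 1--30.

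\bibitem{nx} J.~Nolen and J.~Xin, Asymptotic spreading of KPP reactive fronts in incompressible space-time random flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 815--839.

\bibitem{sznitman} A.-S. Sznitman, Shape theorem, Lyapounov exponents, and large deviations for Brownian motion in a Poissonian potential, \emph{Comm. Pure Appl. Math.} 47 (1994), 1655--1688.

\bibitem{zhang} Y.~Zhang, Asymptotic behavior of a nonlocal KPP equation with a stationary ergodic nonlinearity, arXiv:1411.5423.

\bibitem{zhangap} Y.~Zhang, Asymptotic behavior of a nonlocal KPP equation with an almost periodic nonlinearity, arXiv:1411.5095, version of September 2015.

\bibitem{zlatos1} A.~Zlato\v{s}, Virtual linearity for KPP reaction-diffusion equations, arXiv:2202.07743.

\bibitem{zlatos2} A.~Zlato\v{s}, Homogenization for time-periodic KPP reactions, arXiv:2203.15962.

\end{thebibliography}

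\end{document}
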